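\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fX}{\mathfrak{X}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}


\begin{document}

\title[Matings by a single surgery]{Schwarz reflections, B-involutions, and\\ algebraic correspondences by a single surgery}
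\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo, Lyubich and Mukherjee proved that an (anti-)polynomial with connected Julia set which is geometrically finite, or periodically repelling and finitely renormalizable, can be mated with suitable reflection groups and genus zero Fuchsian groups, both as a map and as an algebraic correspondence. We give a simpler proof. The mating is obtained by one surgery on the basin of infinity of the given map, with no approximation by post-critically finite maps and no study of parameter spaces. The main step is an area estimate that places no condition on critical orbits. It also applies to infinitely renormalizable maps, and it shows that the periodically repelling matings have David regularity.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bullett and Penrose \cite{BP} discovered that a polynomial and a Fuchsian group can coexist in the dynamical plane of an algebraic correspondence. A general existence theorem for such matings was proved by Luo, Lyubich and Mukherjee \cite[Theorems~1.4--1.6 and~1.9]{LLM}. The difficulty is that the groups have parabolic elements, so that quasiconformal surgery is unavailable. David surgery can replace it, but the area estimates that it needs have relied on some hyperbolicity of the polynomial. For this reason \cite{LLM} operates only on post-critically finite maps, and reaches periodically repelling maps by a limiting process.

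In this paper we show that the surgery can be performed on the given polynomial itself. This has two consequences.
\begin{enumerate}
\item We obtain a short proof of the mating theorem of \cite{LLM}, including uniqueness, for all the groups at once (Theorems~\ref{map_thm} and~\ref{corr_thm}).
\item The construction works whenever the cycles of period one and two are repelling, and in that case it is given by a David homeomorphism (Theorem~\ref{surgery_thm}). This gives an answer to \cite[Question~1.10]{LLM} on the regularity of matings.
\end{enumerate}
The paper \cite{LLM} also contains theorems on the topology of parameter spaces. We neither use nor reprove them.

\subsection{Matings as Schwarz reflections and B-involutions}

Let $d\geq2$, and let $G$ be one of the following groups acting on $\D$.
\begin{itemize}
\item[$(-)$] An ideal $(d+1)$-gon reflection group, or the anti-Hecke group, which extends the regular one by a rotation of order $d+1$.
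\item[$(+)$] The Fuchsian group of a genus zero hyperbolic orbifold $\Sigma$ with at least one puncture, at most one cone point of order two, and at most one cone point of order $\nu\geq3$. Here $d=1-2\nu\chi_{\mathrm{orb}}(\Sigma)$, where $\nu=1$ if there is no point of the last kind.
\end{itemize}
The group has an \emph{external map} $A:\overline{\D}\setminus\Int\cH\to\overline{\D}$, namely its Nielsen, anti-Farey or factor Bowen--Series map (see Section~\ref{group_subsec}). Put $q(z)=\overline z^d$ in case $(-)$ and $q(z)=z^d$ in case $(+)$. We fix an orientation-preserving circle homeomorphism $h$ with $A\circ h=h\circ q$.

Throughout, $f$ has degree $d$ and connected Julia set $J$. It is an anti-polynomial in case $(-)$ and a polynomial in case $(+)$. Its filled Julia set is $\cK(f)$, and $\phi:\D\to\hC\setminus\cK(f)$ is a B\"ottcher map, so that $f\circ\phi=\phi\circ q$. The \emph{ray at angle} $\theta\in\mathbb{S}^1$ is the $\phi$-image of the radius ending at $\theta$.

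Suppose that $J$ is locally connected, and glue $\cK(f)$ to $\overline{\D}$ by $\phi(\theta)\sim h(\theta)$. Transport $f$ and $A$ by a homeomorphism from the resulting space to $\hC$ which is conformal on $\Int\cK(f)$ and on $\D$. If the map $S:\overline{\cD}\to\hC$ so obtained is (anti-)meromorphic on the interior $\cD$ of its domain, it is a \emph{conformal mating} of $f$ and $A$. In our setting $\cD$ will be a finite union of Jordan domains with piecewise analytic boundaries. The map $S$ is a \emph{Schwarz reflection} if it fixes $\partial\cD$ pointwise, and a \emph{B-involution} if it is an orientation-reversing involution of $\partial\cD$. Its non-escaping set is denoted by $K(S)$.

We call $f$ \emph{periodically repelling} if all its cycles in $\C$ are repelling. A \emph{combinatorial mating} of such an $f$ with $A$ is a Schwarz reflection or B-involution $S$ with three properties. Its escaping dynamics is conformally conjugate to $A$. Its cycles in $K(S)$ are repelling, except for the singular points of $\partial\cD$, which have no attracting direction in $K(S)$. Finally, $h$ carries the landing pattern of the pre-periodic rays of $f$ to that of $S$.

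\begin{theorem}[{\cite[Theorems~1.4--1.6]{LLM}}]\label{map_thm}
If $f$ is geometrically finite, or periodically repelling and finitely renormalizable, then $f$ and $A$ have a conformal mating, unique up to M\"obius conjugacy. It is a Schwarz reflection in case $(-)$ and a B-involution in case $(+)$. Moreover, every periodically repelling $f$ has a combinatorial mating with $A$.
\end{theorem}

Let us call $f$ \emph{admissible} if it is geometrically finite, or if all fixed points of $f^2$ in $\C$ are repelling. The existence statements come from the following result, which does not require local connectivity.

\begin{theorem}\label{surgery_thm}
Let $f$ be admissible. There are a homeomorphism $\Psi$ of $\hC$, conformal on $\Int\cK(f)$, and a conformal isomorphism $\fX:\D\to\hC\setminus\Psi(\cK(f))$ such that $\fX^{-1}\circ\Psi\circ\phi$ has boundary values $h$, and the map
\begin{equation}\label{S_eqn}
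S=\begin{cases}\Psi\circ f\circ\Psi^{-1}&\text{on }\Psi(\cK(f)),\\ \fX\circ A\circ\fX^{-1}&\text{on }\fX(\D\setminus\Int\cH)\end{cases}
\end{equation}
is continuous, and (anti-)meromorphic in the interior of its domain. If all fixed points of $f^2$ in $\C$ are repelling, then $\Psi$ is a David homeomorphism.
\end{theorem}

Here a \emph{David homeomorphism} is an orientation-preserving $W^{1,1}$ homeomorphism for which the spherical area of the set where the dilatation exceeds $n$ decays exponentially in $n$.

\subsection{Matings as (anti-)holomorphic correspondences}

As in \cite[Definition~1.8]{LLM}, a correspondence $\fC$ on a compact, simply connected, possibly noded Riemann surface $\fW$ is a \emph{mating of $f$ and $G$} if there is an invariant partition $\fW=\cT\sqcup\cK$ with the following properties.
\begin{enumerate}
\item The grand orbits of $\fC$ in $\cT$ are the orbits of a properly discontinuous group of (anti-)conformal automorphisms, and $\cT/\fC$ is conformally isomorphic to $\D/G$.
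\item $\cK$ consists of two copies $\cK_1,\cK_2$ of $\cK(f)$ with finite intersection. A forward branch of $\fC$ on $\cK_1$ is conformally conjugate to $f\vert_{\cK(f)}$. A backward branch on $\cK_2$ is conjugate to it as well, anti-conformally in case $(-)$ and conformally in case $(+)$.
\end{enumerate}

\begin{theorem}\label{corr_thm}
For every admissible $f$ there is an (anti-)holomorphic correspondence which is a mating of $f$ and $G$.
\end{theorem}

This contains \cite[Theorem~1.9]{LLM}.

\subsection{Connections with earlier work}

The idea of turning a repelling point into a parabolic one by a David deformation in a sector and its preimages is due to Ha\"issinsky \cite{Ha}, who kept critical orbits away from that point. Bullett and Ha\"issinsky \cite{BH} mated the modular group with certain non-uniformly hyperbolic quadratic polynomials by pinching. David surgery on the basin of infinity was developed in \cite{LMMN}, and applied to factor Bowen--Series maps in \cite{MM}. In that approach the basin has to be a John domain, and the recent extension \cite{LMM} to other groups with cusps is stated for hyperbolic polynomials. For parabolic rational maps in place of polynomials, and Hecke groups, quasiconformal surgery suffices \cite{BLLM}.

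What is new here is the estimate of Proposition~\ref{area_prop}, and the resulting direct route to the theorem. The remaining ingredients have known sources. Lemma~\ref{thick_lem} is close to Luecking's description of dominating sets for Bergman spaces \cite{Lue}. Lemma~\ref{shrink_lem} is a form of the triviality of fibers at periodic points, cf.\ \cite{Kiw,BFMOT}. The Beltrami equation is solved by Lehto's method \cite{Leh}. Section~\ref{corr_sec} merges the welding and tile-counting arguments of \cite[\S\S11,~14]{LLM}. Section~\ref{rigid_sec} uses the ideas of \cite{PR} and the spreading principle of \cite{KSS}.

\subsection{Proof techniques}

The proof in \cite{LLM} starts from post-critically finite models. It then shows that the space of matings is compact, proves continuity of a combinatorial distance built from puzzles of all renormalization levels, and identifies the limits by their laminations. Our proof replaces this by the following steps.
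\begin{itemize}
\item We extend $h$ to $\D$ so that it is a conjugacy near the circle outside finitely many sectors. Its dilatation is controlled by the time $N$ that an orbit spends in these sectors.
\item We show that $N$ is rarely large. The first entry map to a puzzle piece has bounded degree, however the critical points behave. No Koebe space is needed, because the orbits that never come back are spread throughout the piece in its own hyperbolic metric.
\item We integrate the Beltrami coefficient. Its truncations are invariant outside the sectors, so the new map is a limit of (anti-)holomorphic maps and no removability theorem is needed.
\item We double the domain of the mating to obtain the correspondence.
\end{itemize}
The rigidity theory of Kozlovski and van Strien, on which \cite{LLM} also relies, is not used for Theorems~\ref{surgery_thm} and~\ref{corr_thm}. It enters Theorem~\ref{map_thm} only through the local connectivity of $J$ and the proof of uniqueness.

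\medskip
\noindent\textbf{Notation.} $B(x,r)$ is a Euclidean disk. The constants $C,c>0$ may depend on $f$ and $G$, and may change from line to line. Standard facts on rays and local dynamics are taken from \cite{Mil}, and are applied to $f^2$ in case $(-)$.

\section{Groups and their external maps}

\subsection{A common description}\label{group_subsec}

In every case there is a closed ideal $(d+1)$-gon $\Pi$, with $0$ in its interior, whose $G$-translates tessellate $\D$. We call them \emph{tiles}. The stabilizer of $\Pi$ is generated by $z\mapsto\omega z$, where $\omega=e^{2\pi i/\nu}$. Put
$$
p=(d+1)/\nu,\qquad \xi(z)=z^\nu,\qquad \cH=\xi(\Pi).
$$
Let $s_1,\dots,s_p$ represent the sides of $\Pi$ modulo rotation, and let $H_j$ be the closed half-plane beyond $s_j$. There is a unique $\gamma_j\in G$ that maps the tile across $s_j$ onto $\Pi$, and $s_j$ onto one of the chosen sides $s_{j'}$. By uniqueness $\gamma_{j'}=\gamma_j^{-1}$. The $\gamma_j$ and the rotation generate $G$. The external map is given by
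$$
A\circ\xi=\xi\circ\gamma_j\quad\text{on }H_j .
$$
It is continuous up to $\mathbb{S}^1$, and is an involution on the Jordan curve $\partial\cH$.

In case $(-)$, $\gamma_j$ is the reflection in $s_j$, and $A$ is the identity on $\partial\cH$. We get the Nielsen map for $\nu=1$ and the anti-Farey map for $\nu=d+1$. In case $(+)$, the $\gamma_j$ are M\"obius maps, $A$ reverses the orientation of $\partial\cH$, and $A$ is the factor Bowen--Series map of \cite{MM}.

On $\mathbb{S}^1$ the map $A$ is a covering of the same degree as $q$. The iterated preimages of the vertices of $\cH$ cut the circle into arcs subtended by $\xi$-images of sides of tiles. These arcs shrink, which gives the conjugacy $h$. Let $\Theta$ be the $h$-preimage of the set of vertices of $\cH$. Its elements are the \emph{marked angles}, and they are fixed by $q^2$.

\subsection{Extending the circle conjugacy}

Fix a small $t>0$, and consider the disjoint triangles
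$$
\Delta_\theta=\{\theta e^{-w}:\ |\im w|\leq\re w\leq t,\ w\neq0\},\qquad\theta\in\Theta .
$$
Let $\Delta$ be their union, and put
$$
Y=\{|z|\leq e^{-t/d}\}\cup\Delta,\qquad N(z)=\#\{k\geq0:\ q^k(z)\in\Delta\}.
$$
Then $q(Y)\subset Y$. If $\theta$ first enters $\Theta$ at time $k\geq1$, we define $\Delta_\theta$ by the same formula with $td^{-k}$ in place of $t$. All these triangles are disjoint, and their union is $\{N>0\}$.

Choose a $G$-invariant family of small, disjoint, closed horoballs at the vertices of the tiles. Removing their interiors from a tile leaves a compact \emph{truncated tile}. We use the same words for the images under $\xi$. Where it is defined, $A$ maps the horoball at a vertex $v$ of $\cH$ into the horoball at $A(v)$.

\begin{prop}\label{ext_prop}
The map $h$ extends to a homeomorphism of $\overline{\D}$, piecewise smooth and locally bi-Lipschitz in $\D$, such that
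\begin{enumerate}
\item $h(\Delta_\theta)$ is the horoball at $h(\theta)$;
\item $h(\D\setminus Y)$ misses $\cH$, and $A\circ h=h\circ q$ on $\D\setminus Y$;
\item the dilatation of $h$ is at most $C(1+N)$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: The marked triangles.} At each vertex $v$ of $\cH$ take an upper half-plane coordinate $\zeta$ in which the horoball is $\{\im\zeta\geq1\}$ and meets $\cH$ in $\{|\re\zeta|\leq a_v\}$. Put $v'=A(v)$ and $b=a_v+a_{v'}$. On the part $\pm\re\zeta\geq a_v$ of the horoball, $A$ is $\zeta\mapsto\zeta\mp b$, followed in case $(-)$ by $\zeta\mapsto-\overline\zeta$.

Define increasing piecewise linear functions $e_v$ on $[0,\infty)$, linear on $[0,1]$, by
$$
e_v(0)=a_v,\qquad e_v(s+1)=e_{v'}(s)+b .
$$
On $\Delta_\theta$, where $h(\theta)=v$, use the coordinates $s=\log_d(t/\re w)\geq0$ and $u=\im w/\re w\in[-1,1]$. In these coordinates $q$ is $(s,u)\mapsto(s-1,\pm u)$ in case $(\pm)$. For $s\geq1$, and on the edges $u=\pm1$, put
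$$
h(s,u)=i+i\,e_v(s)\,e^{-i\pi u/2}.
$$
The edges go to $i\pm e_v(s)$, so $A\circ h=h\circ q$ on them for $s\geq1$. Comparing $\log w$ with $\log(h-i)$ shows that the dilatation is comparable to $e_v/e_v'\asymp1+s\asymp N$. Extend $h$ over the quadrilateral $0\leq s\leq1$ as a map onto the remaining half-disk of the horoball, sending the base $s=0$ onto $[i-a_v,i+a_v]$. Here and below, such an extension is a piecewise smooth bi-Lipschitz map between compact curvilinear polygons without zero angles.

\smallskip
\noindent\textbf{Step 2: A fundamental domain.} Extend $h$ to a map from $\{|z|\leq e^{-t}\}$ onto the truncated $\cH$. Let $Y_0$ be the union of this disk with $\Delta$, and let $Y_0'=h(Y_0)$.

The marked triangles cut the annulus $e^{-t}\leq|z|\leq e^{-t/d}$ into $p$ trapezoids. Each corresponds to a truncated tile adjacent to $\cH$, and $h$ is already defined on three of its sides. The map $q$ sends the fourth side to a path on $|z|=e^{-t}$ which runs over $d-1$ bases of triangles and $d$ arcs between bases. Since $h$ is a conjugacy on $\mathbb{S}^1$, the map $A$ sends the rest of the boundary of the truncated tile onto the $h$-image of this path. So we can define $h$ on the fourth side by $A\circ h=h\circ q$, and then extend it over the trapezoid. On $\Delta_\theta$, for $\theta\in q^{-1}(\Theta)\setminus\Theta$, define $h$ by the same equation, with values in the horoball at $h(\theta)$. Now $h$ is an embedding of $q^{-1}(Y_0)$, and it is a conjugacy on the boundary of this set in $\D$.

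\smallskip
\noindent\textbf{Step 3: Pulling back.} Each component $I$ of $\mathbb{S}^1\setminus q^{-k}(\Theta)$ bounds one component $\Omega_{k,I}$ of $q^{-k}(\D\setminus Y_0)$. Likewise $h(I)$ bounds one component $\Omega'_{k,I}$ of $A^{-k}(\D\setminus Y_0')$. The maps $q^k$ and $A^k$ carry these bijectively onto $\Omega_{0,q^k(I)}$ and $\Omega'_{0,q^k(I)}$. On $\Omega_{k,I}\cap q^{-k-1}(Y_0)$ put $h=A^{-k}\circ h\circ q^k$, with values in $\Omega'_{k,I}$. The definitions agree on common boundaries, and give a homeomorphism of $\D$ satisfying (1) and (2). Pulling back changes neither the dilatation nor $N$, which gives (3).

Finally, the diameters of $\Omega_{k,I}$ and $\Omega'_{k,I}$ tend to zero uniformly as $k\to\infty$. For fixed $k$, the set $q^{-k}(Y_0)$ approaches $\mathbb{S}^1$ only at the vertices of finitely many triangles. Hence the extension has boundary values $h$.
\end{proof}

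\section{Area estimates}

We now transfer $\Delta_\theta$, $Y$ and $N$ to the dynamical plane of $f$ by $\phi$, keeping their names, and put $N=0$ on $\cK(f)$. The rays at marked angles land. Let $M$ be the set of their landing points. By Lindel\"of's theorem, each triangle accumulates on $J$ only at the landing point of its ray. We add $M$ to $Y$. Then
\begin{equation}\label{Y_eqn}
Y\text{ is closed},\qquad f(Y)\subset Y,\qquad Y\cap\cK(f)=M .
\end{equation}
In particular, if a set misses $Y$, then so do all its iterated preimages. Moreover $N\leq N\circ f+1$ everywhere, and $N=N\circ f$ outside $Y$.

\begin{prop}\label{area_prop}
Let $f$ be admissible, and let $m_j(x)$ be the mean of $1+N$ over $B(x,2^{-j})$. Then
\begin{equation}\label{lehto_eqn}
N\in L^1(\C),\qquad\text{and}\qquad\sum_{j\geq1}\frac1{m_j(x)}=\infty\quad\text{for all }x\in\C .
\end{equation}
If all fixed points of $f^2$ in $\C$ are repelling, then $\area\{N>n\}\leq Ce^{-cn}$.
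\end{prop}

\subsection{Proper maps of bounded degree}

\begin{lem}\label{thick_lem}
Let $B\subset\C$ be a bounded Jordan domain, let $Z\subset\partial B$ be finite and non-empty, and let $0<\varepsilon<1$. Put
$$
T_\varepsilon=\{z\in B:\ \dist(z,\partial B)\leq\varepsilon\dist(z,Z)\}.
$$
For every $\delta\geq1$ there is $c>0$ such that $\area F^{-1}(T_\varepsilon)\geq c\area W$ for every bounded simply connected domain $W$ and every proper holomorphic map $F:W\to B$ of degree at most $\delta$.
\end{lem}

\begin{proof}
If $z\in T_{\varepsilon/4}$, then $B(z,\frac12\dist(z,\partial B))\subset T_\varepsilon$. This disk contains a hyperbolic disk of $B$ about $z$ of a universal radius $r_0$.

We claim that every $z\in B$ is within bounded hyperbolic distance of $T_{\varepsilon/4}$. Suppose that $r=|z-v|$ is small for some $v\in Z$. The circle of radius $r$ about $v$ meets $\partial B$. Follow it from $z$ until it first meets $T_{\varepsilon/4}$. Along the way the hyperbolic density is at most $8/(\varepsilon r)$, so this path has length at most $16\pi/\varepsilon$. The other points of $B\setminus T_{\varepsilon/4}$ lie in a compact subset of $B$. This proves the claim.

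In Riemann coordinates $F$ is a Blaschke product. So the pseudo-hyperbolic distances satisfy
$$
\rho_B(F(z),y)=\prod_{F(a)=y}\rho_W(z,a),
$$
and some factor is at most $\rho_B(F(z),y)^{1/\delta}$. Hence every point of $W$ is within a hyperbolic distance $r_1$ of $F^{-1}(T_{\varepsilon/4})$, where $r_1$ does not depend on $F$ or $W$.

Take a maximal disjoint family of hyperbolic disks of $W$ of radius $r_0$ centered in $F^{-1}(T_{\varepsilon/4})$. They lie in $F^{-1}(T_\varepsilon)$ by the Schwarz lemma. The concentric disks of radius $r_1+2r_0$ cover $W$. By the Koebe theorem, their Euclidean areas are larger by a bounded factor.
\end{proof}

\subsection{Puzzles}\label{puzzle_subsec}

Let $g$ be an even iterate of $f$ whose fixed points in $\C$ are all repelling. At each of them finitely many rays land, and $g$ permutes these rays preserving their cyclic order. Call the point \emph{rotating} if the permutation is non-trivial. The points of $M$ are fixed and not rotating. We use the following fixed point theorem.

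\begin{theorem}[{\cite[\S7.5]{BFMOT}; see also \cite[Theorem~5.3]{BOT}}]\label{fixed_thm}
Let $g$ be a polynomial with connected Julia set and only repelling fixed points in $\C$. Every non-degenerate, non-separating continuum $X\subset\cK(g)$ with $g(X)\subset X$ contains a rotating fixed point.
\end{theorem}

Let $\Gamma_0$ consist of $\phi(\{|z|\leq\frac12\})$, the rotating fixed points, and their rays. The sets $\Gamma_n=g^{-n}(\Gamma_0)$ increase with $n$. The components of $\hC\setminus\Gamma_n$ are the \emph{pieces of depth $n$}, and the points of $\Gamma_n\cap J$ are the \emph{corners}. Pieces are Jordan domains, any two are nested or disjoint, and $g$ maps a piece of depth $n+1$ properly onto a piece of depth $n$.

\begin{lem}\label{shrink_lem}
Let $\beta$ be a non-rotating fixed point, and let $B_n$ be the piece of depth $n$ containing it. Then $\bigcap_n\overline{B_n}=\{\beta\}$.
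\end{lem}

\begin{proof}
The intersection $X$ is a non-separating continuum in $\cK(g)$ with $g(X)\subset X$. If it is not a point, it contains a rotating fixed point $\alpha$. The rays at $\alpha$ cut the plane into sectors, and $X\setminus\{\alpha\}$ lies in the sector that contains $B_0$. But $g$ moves the points of this sector near $\alpha$ into another sector. This is a contradiction.
\end{proof}

Suppose that the ray at angle $\theta$ lands at a corner $v$ of depth $n$. Its \emph{cone} is $\phi(\{\theta e^{-w}:|\im w|\leq\re w,\ w\neq0\})$. Compose $g^n$ with a linearizing coordinate at $g^n(v)$, and take a root to get a local coordinate at $v$. In it, the ray and its cone are invariant under a linear contraction. Hence there is $\varepsilon>0$ such that
\begin{equation}\label{cone_eqn}
\text{the cone contains }B(y,\varepsilon|y-v|)\text{ for all $y$ on the ray near }v .
\end{equation}

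\begin{proof}[Proof of Proposition~\ref{area_prop} (repelling case)]
Take $g=f^2$, fix $\beta\in M$, and let $B_n$ be as in Lemma~\ref{shrink_lem}. Choose $m$ so that $B_m$ contains no critical point of $g$. Then $g^{n-m}:B_n\to B_m$ is conformal for $n\geq m$. We show that the area of
$$
E_n=\bigcup_{k\geq0}g^{-k}(B_n)
$$
decays exponentially.

Let $\Gamma^+$ be the union of $\Gamma_m$, the cones of its rays, and the closed exterior of the equipotential of depth $m+1$. This set is closed and forward invariant, and it does not contain $\beta$. So it misses $B_{m+L}$ for some $L$. Let $Z$ be the set of corners on $\partial B_m$. The interior of $\Gamma^+$ contains $\partial B_m\setminus Z$. Together with \eqref{cone_eqn}, this shows that $\Gamma^+$ contains the set $T_\varepsilon\subset B_m$ of Lemma~\ref{thick_lem} for small $\varepsilon$. Thus no orbit starting in $T_\varepsilon$ ever meets $B_{m+L}$.

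Let $n\geq m$, and let $W$ be a component of $E_n$. Then $W$ is a piece, all its points first enter $B_n$ at the same time $k$, and $g^k(W)=B_n$. The pieces $W,g(W),\dots,g^k(W)$ are disjoint. Indeed, $g^i(W)\subset g^j(W)$ with $i<j$ would give the earlier entry time $k-j+i$. So each critical point occurs in at most one of them, and the degree of
$$
F=g^{k+n-m}:W\to B_m
$$
is at most the product of the local degrees of $g$ at its critical points in $\C$.

Suppose that $z\in W$ and $g^j(z)\in B_{n+L}$. Then $j\geq k$, so the orbit of $F(z)$ meets $B_{m+L}$, and $F(z)\notin T_\varepsilon$. By Lemma~\ref{thick_lem}, $\area(W\setminus E_{n+L})\geq c\area W$. Summing over $W$ gives
$$
\area E_{n+L}\leq(1-c)\area E_n .
$$

Consider a marked triangle with vertex $\beta$, and its coordinate $s$ from Proposition~\ref{ext_prop}. For some $s_0$, the part $s\geq s_0$ lies in $B_m$. Hence the part $s\geq s_0+2j$ lies in $B_{m+j}$. If $N(z)>s_0+2j+2$, then the $g$-orbit of $z$ meets this part of some marked triangle. So $z\in E_{m+j}$ for one of the finitely many $\beta\in M$. This proves that $\area\{N>n\}\leq Ce^{-cn}$.

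It follows that $e^{cN}$ is locally integrable for some $c>0$. Jensen's inequality gives $m_j(x)\leq Cj$, and \eqref{lehto_eqn} follows.
\end{proof}

\subsection{Geometrically finite maps}\label{gf_subsec}

Here a point of $M$ may be parabolic, and we verify \eqref{lehto_eqn} directly.

\begin{defn}\label{conical_def}
A set $X\subset J$ is \emph{uniformly conical} if there are finitely many pairs of Jordan domains $P\Subset P^+\subset\C\setminus Y$ with the following property. For each $x\in X$ there are infinitely many $k$ such that $f^k(x)$ lies in some $P$, and the branch of $f^{-k}$ taking $f^k(x)$ to $x$ is univalent on $P^+$.
\end{defn}

We call the images of $P$ under these branches the \emph{conical neighborhoods} of $x$. They shrink to $x$, by the theorems of Koebe and Montel.

Let $f$ be geometrically finite, that is, let its critical points in $J$ be pre-periodic. Let $Z$ consist of $M$ and the points of $J$ in the closure of the post-critical set. This set is finite and forward invariant. Repelling and parabolic cycles repel nearby points of $J$. So an orbit in $J$ that never lands in $Z$ lies infinitely often outside a fixed neighborhood of $Z$. Covering the rest of $J$ by small disks, we see that
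\begin{equation}\label{conical_eqn}
J\setminus\textstyle\bigcup_{k\geq0} f^{-k}(Z)\quad\text{is uniformly conical.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{area_prop} (geometrically finite case)]
\textbf{Step 1: Pre-periodic points.} Let $y\in J$ be pre-periodic. Near $y$, the basin of infinity is covered by finitely many sequences of sets $b_n(X)$, $n\geq1$. Here $X$ is a compact set missing $M$, the map $b_n$ is a branch of $f^{-\ell-rn}$ with $\ell,r$ even, and
$$
|b_n-y|\asymp t_n,\qquad|b_n'|\asymp t_n-t_{n+1}\quad\text{on }X,
$$
where $t_n=e^{-an}$ or $t_n=n^{-a}$ for some $a>0$. At a repelling periodic point, take for $X$ the two halves of a fundamental annulus. At a parabolic point, the basin lies in a horizontal half-strip in each repelling Fatou coordinate, and we take a fundamental rectangle of it. Passing to a preimage of local degree $\delta$ replaces $t_n$ by $t_n^{1/\delta}$.

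Since $N\leq N\circ f+1$, every measurable $X'\subset X$ satisfies
\begin{equation}\label{local_eqn}
\int_{b_n(X')}(1+N)\leq C(t_n-t_{n+1})^2\Big(n+\int_{X'}N\Big).
\end{equation}
For both types of sequence, as $\rho\to0$,
\begin{equation}\label{sum_eqn}
\sum_{t_n\leq\rho}n\,(t_n-t_{n+1})^2=O\big(\rho^2\log(1/\rho)\big).
\end{equation}

\smallskip
\noindent\textbf{Step 2: Integrability.} Let $y$ be the vertex of a triangle $\Delta_\theta$. The tip of $\Delta_\theta$ is covered by the sets $b_n(X\cap Y)$, and $N$ is bounded on $X\cap Y$. So $N$ is integrable on $\Delta_\theta$, by \eqref{local_eqn} and \eqref{sum_eqn}.

Only finitely many triangles have their vertex in $f^{-1}(Z)$. Every other triangle is mapped by an iterate of $f$, which preserves $N$, onto a triangle with vertex in $f^{-1}(Z)\setminus Z$. The closure of the latter has a simply connected neighborhood missing the post-critical set. By the Koebe theorem, the means of $N$ over all triangles are uniformly bounded. The triangles are disjoint and lie in a bounded set, so $N\in L^1$.

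\smallskip
\noindent\textbf{Step 3: The means.} Outside $J$, the function $N$ is locally bounded. If $x\in J$ is pre-periodic, then \eqref{local_eqn} with $X'=X$ and \eqref{sum_eqn} give $m_j(x)=O(j)$. Any other $x\in J$ has conical neighborhoods by \eqref{conical_eqn}, and on them $N=N\circ f^k$. By the Koebe theorem, $m_j(x)$ is bounded along a subsequence. In each case the series in \eqref{lehto_eqn} diverges.
\end{proof}

\section{Conformal and combinatorial matings}

\begin{proof}[Proof of Theorem~\ref{surgery_thm}]
Let $\mu$ be the Beltrami coefficient of $h\circ\phi^{-1}$ on the basin of infinity, and let $\mu=0$ on $\cK(f)$. Its dilatation satisfies $K_\mu\leq C(1+N)$. Let $\mu_n=\mu$ where $K_\mu\leq n$, and $\mu_n=0$ elsewhere. Let $\psi_n$ be the quasiconformal map of $\hC$ with coefficient $\mu_n$ that fixes $0,1,\infty$.

By the length--area inequality, the $\psi_n$-image of $\{2^{-j-1}<|z-x|<2^{-j}\}$ has modulus at least $c/m_j(x)$. By \eqref{lehto_eqn} and the Gr\"otzsch inequality, the $\psi_n$ are equicontinuous at every $x\in\C$. The same holds at $\infty$, near which $K_\mu$ is bounded. By a change of variables, the spherical Dirichlet energy of $\psi_n^{-1}$ is at most a constant times the spherical integral of $K_\mu$, which is finite. So the normalized homeomorphisms $\psi_n^{-1}$ are equicontinuous too, by the Courant--Lebesgue lemma. Hence a subsequence of $\psi_n$ converges uniformly to a homeomorphism $\Psi$.

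Outside $J$ the dilatation is locally bounded, so there $\Psi$ is locally quasiconformal with coefficient $\mu$. Thus $\Psi$ is conformal on $\Int\cK(f)$, and
$$
\fX=\Psi\circ\phi\circ h^{-1}
$$
is conformal on $\D$. Define $S$ by \eqref{S_eqn}. By Proposition~\ref{ext_prop}(2),
\begin{equation}\label{conj_eqn}
S\circ\Psi=\Psi\circ f\quad\text{on }\hC\setminus Y .
\end{equation}
On this open set $f^*\mu=\mu$, so $K_\mu\circ f=K_\mu$ and $f^*\mu_n=\mu_n$. Hence $\psi_n\circ f\circ\psi_n^{-1}$ is (anti-)holomorphic outside $\psi_n(Y)$. Passing to the limit, $S$ is (anti-)holomorphic outside $\Psi(Y)$. It is (anti-)meromorphic on $\fX(\D\setminus\cH)$ by definition.

By \eqref{Y_eqn}, only the points of $\Psi(M)$ remain. By Proposition~\ref{ext_prop}(1), they are the limits of $\fX$ along the horoballs at the vertices of $\cH$. So they lie on the boundary of the domain of $S$. Continuity at these points follows from \eqref{conj_eqn} outside $\Psi(Y)$. Within $\Psi(Y)$, it holds because $A$ is continuous and maps these horoballs into one another.

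In the repelling case $K_\mu$ is exponentially integrable. By H\"older's inequality the $\psi_n$ are then locally bounded in $W^{1,3/2}$. So $\Psi$ is a Sobolev solution of the Beltrami equation for $\mu$, and hence a David homeomorphism.
\end{proof}

\begin{prop}\label{domain_prop}
The interior $\cD$ of the domain of $S$ is a finite union of Jordan domains $\Omega_i$. Their closures touch in pairs at points of $\Psi(M)$, in the pattern of a tree. The map $S$ is an involution of $\partial\cD$ that permutes the curves $\partial\Omega_i$. It is a Schwarz reflection in case $(-)$ and a B-involution in case $(+)$.
\end{prop}

\begin{proof}
The map $\fX$ extends continuously to $\overline{\cH}$, and $\cD=\hC\setminus\fX(\overline{\cH})$. The extension identifies two points only when they are vertices whose marked rays land together.

Three marked rays cannot land together. Indeed, $f$ is a local homeomorphism at the landing point. It preserves the cyclic order of rays there in case $(+)$, and reverses it in case $(-)$. But $A$ reverses the cyclic order of the vertices of $\cH$ in case $(+)$, and preserves it in case $(-)$.

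Thus $\fX(\overline{\cH})$ is a closed disk with finitely many disjoint pairs of boundary points identified. Each identification splits a complementary Jordan domain into two touching ones, which gives the tree. On $\partial\cD=\fX(\partial\cH)$ the map $S$ is induced by the involution $A\vert_{\partial\cH}$. Being a homeomorphism, it permutes the simple closed curves in $\partial\cD$, which are the $\partial\Omega_i$. Finally, $\partial\cD\setminus\Psi(M)$ consists of analytic arcs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{map_thm} (existence part)]
The Julia set is locally connected if $f$ is geometrically finite \cite{TY}, or periodically repelling and finitely renormalizable \cite[Theorem~1.1]{KvS}. Then $\fX=\Psi\circ\phi\circ h^{-1}$ is continuous on $\overline{\D}$, and $\fX(h(\theta))=\Psi(z)$ exactly when $z=\phi(\theta)$. So $S$ is a conformal mating.

Now let $f$ be any periodically repelling map. By \eqref{conj_eqn}, the cycles of $S$ in $K(S)\setminus\Psi(M)$ are topologically repelling, and hence repelling. No point of $\Psi(M)$ has an attracting direction in $K(S)$, because $S\vert_{K(S)}$ is conjugate to $f\vert_{\cK(f)}$.

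A ray of $S$ at angle $h(\theta)$ is, by definition, the $(\fX\circ\xi)$-image of a piecewise geodesic that joins the translates of $0$ in a chain of adjacent tiles, and whose $\xi$-image tends to $h(\theta)$. Small horoballs miss all such paths. So the $(\Psi\circ\phi)$-preimage of the tail of the ray runs through iterated preimages of trapezoids lying over closed arcs that contain $\theta$. These lie in a Stolz angle at $\theta$. Let $\theta$ be pre-periodic. By Lindel\"of's theorem, the ray of $S$ lands at the $\Psi$-image of the landing point of the ray of $f$ at angle $\theta$. Hence $S$ is a combinatorial mating.
\end{proof}

\section{Correspondences associated with the matings}\label{corr_sec}

\begin{proof}[Proof of Theorem~\ref{corr_thm}]
Let $S$ be given by Theorem~\ref{surgery_thm}. We double its domain:
$$
\fW=\big(\overline{\cD}\times\{1,2\}\big)\big/\big((x,1)\sim(S(x),2)\text{ for }x\in\partial\cD\big).
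$$
By Proposition~\ref{domain_prop}, $\fW$ is a tree of topological spheres. Since $S$ is an involution of $\partial\cD$, the formulas
$$
R(x,1)=x,\qquad R(x,2)=S(x),\qquad\eta(x,1)=(x,2),\qquad\eta(x,2)=(x,1)
$$
define a continuous map $R:\fW\to\hC$ and an involution $\eta$ of $\fW$. Put $\cK_i=K(S)\times\{i\}$. Then $\cK=\cK_1\cup\cK_2=R^{-1}(K(S))$ and its complement $\cT$ are $\eta$-invariant. The set $\cK_1\cap\cK_2=\Psi(M)\times\{1\}$ is finite.

\smallskip
\noindent\textbf{Step 1: The complex structure.} Identify each half-plane $H_j$ with its image under $\fX\circ\xi$. The components of $\cT$ are the sets $(H_j\times\{1\})\cup(H_{j'}\times\{2\})$. The map $(z,1)\mapsto z$, $(z,2)\mapsto\gamma_{j'}(z)$ is a homeomorphism from such a component onto $\D$. Write $[z,j]$ for the point with coordinate $z\in\D$ in the $j$-th component. Then
\begin{equation}\label{sheet_eqn}
R[z,j]=\fX(z^\nu),\qquad\eta[z,j]=[\gamma_j(z),j'] .
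\end{equation}
Give $\cD\times\{1\}$ its usual complex structure. Give $\cD\times\{2\}$ the usual structure in case $(+)$, and the conjugate one in case $(-)$. These are compatible with the coordinates on $\cT$. So outside $\cK_1\cap\cK_2$ we have a Riemann surface, on which $R$ is holomorphic and $\eta$ is (anti-)conformal.

The map $R$ has finite fibers and finitely many critical points. Hence, in each sphere, a point of $\cK_1\cap\cK_2$ has a punctured neighborhood which $R$ maps as a finite covering onto a punctured disk. This neighborhood is conformally a punctured disk, so the complex structure extends. Thus $\fW$ is a simply connected noded Riemann surface. On each of its spheres $R$ is rational and $\eta$ is (anti-)M\"obius. By \eqref{sheet_eqn}, the total degree of $R$ is $\nu p=d+1$.

Let $\fC$ be the closure of
$$
\{(u,v)\in\fW\times\fW:\ R(v)=R(\eta(u)),\ v\neq\eta(u)\}.
$$
This is an (anti-)holomorphic correspondence of bi-degree $d$:$d$, and it preserves $\cT$ and $\cK$.

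\smallskip
\noindent\textbf{Step 2: The polynomial structure.} We have $R(S(x),1)=R(x,2)$. So $(x,1)\mapsto(S(x),1)$ is a forward branch of $\fC$ on $\cK_1$, and $(x,2)\mapsto(S(x),2)$ is a backward branch on $\cK_2$. The maps $z\mapsto(\Psi(z),i)$ are the required conjugacies with $f\vert_{\cK(f)}$.

\smallskip
\noindent\textbf{Step 3: The group structure.} Define an automorphism $\tau$ of $\cT$ by $\tau[z,j]=[z,j+1]$ for $j<p$, and $\tau[z,p]=[\omega z,1]$. It has order $d+1$, and its orbits are the fibers of $R$. So the branches of $\fC$ on $\cT$ are $\tau\eta,\dots,\tau^d\eta$. Since $d\geq2$, they generate the group $\mathbb{G}=\langle\tau,\eta\rangle$. The $\gamma_j$ and the rotation generate $G$, so the $\mathbb{G}$-orbit of $[z,j]$ is $\{[\gamma(z),i]:\gamma\in G,\ 1\leq i\leq p\}$. Hence $\cT/\fC\cong\D/G$.

The group $\mathbb{G}$ acts transitively on the locally finite family of tiles $[\Pi',j]$ of $\cT$. Let the \emph{rank} of such a tile be the number of sides separating $\Pi'$ from $\Pi$, and call the tile \emph{inner} if $\Pi'\subset H_j$. By \eqref{sheet_eqn}, $\eta$ maps a non-inner tile to an inner one and raises the rank by one. Each of $\tau,\dots,\tau^d$ preserves the rank. It maps inner tiles to non-inner ones, because the half-planes $\omega^aH_j$ are pairwise disjoint. So a reduced word containing $\eta$ exactly $\ell$ times maps $[\Pi,1]$ to a tile of rank $\ell$. The stabilizer of $[\Pi,1]$ therefore lies in the finite group $\langle\tau\rangle$, and the action is properly discontinuous.
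\end{proof}

\section{Rigidity of the matings}\label{rigid_sec}

It remains to prove uniqueness in Theorem~\ref{map_thm}. Let $S_1$ be the mating constructed above, let $\Psi_1=\Psi$, and let $S_2$ be any other conformal mating. By definition, there is a homeomorphism $\Phi$ of $\hC$, conformal outside $\Psi_1(J)$, that conjugates $S_1$ to $S_2$. We may assume that it fixes $\infty$. With $\Psi_2=\Phi\circ\Psi_1$, relation \eqref{conj_eqn} holds for both pairs $(S_i,\Psi_i)$. We must show that $\Phi$ is conformal.

\subsection{Geometrically finite matings}

The \emph{eccentricity} of a bounded open set $O$ is the infimum of the $\lambda$ such that $B(x,r)\subset O\subset B(x,\lambda r)$ for some $x,r$. We use the following version of the Heinonen--Koskela criterion.

\begin{theorem}[{\cite[Theorem~1.3]{Nt}}]\label{qc_thm}
Let $H$ be an orientation-preserving homeomorphism of $\C$, and let $\lambda<\infty$. Suppose that every point outside a countable set has arbitrarily small open neighborhoods $O$ such that $O$ and $H(O)$ have eccentricity at most $\lambda$. Then $H$ is quasiconformal.
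\end{theorem}

\begin{lem}\label{conical_lem}
Let $X\subset J$ be uniformly conical. The images of its conical neighborhoods under $\Psi_1$ and $\Psi_2$ have uniformly bounded eccentricity, and $\Psi_1(X)$ has zero area.
\end{lem}

\begin{proof}
By \eqref{conj_eqn}, $\Psi_i$ turns the branches in Definition~\ref{conical_def} into (anti-)conformal maps on $\Psi_i(P^+)$. The Koebe theorem bounds their distortion on $\Psi_i(P)$, which gives the first statement. Each $\Psi_1(P)$ contains a disk missing $\Psi_1(J)$. So no point of $\Psi_1(X)$ is a density point of $\Psi_1(J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{map_thm} (uniqueness, geometrically finite case)]
By \eqref{conical_eqn}, Lemma~\ref{conical_lem} and Theorem~\ref{qc_thm}, the map $\Phi$ is quasiconformal and $\Psi_1(J)$ has zero area. So $\Phi$ is conformal.
\end{proof}

\subsection{Finitely renormalizable matings}

We recall two results of Kozlovski and van Strien, the second in the form given to it in \cite{CDKvS}.

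\begin{theorem}[{\cite[Theorem~1.1 and \S2]{KvS}}]\label{kvs_thm}
A periodically repelling, finitely renormalizable polynomial with connected Julia set has no invariant line field on its Julia set. It has a puzzle, generated by the rays landing on finitely many cycles, whose nested pieces shrink to points. In particular, every non-degenerate continuum in the Julia set has an iterate that meets one of these cycles.
\end{theorem}

A \emph{box mapping} is a holomorphic map $F:U\to V$, with $U\subset V$ and finitely many critical points, that maps each component of $U$ properly onto a component of $V$. Both sets are unions of Jordan domains with disjoint closures, finitely many for $V$. Each component of $U$ is a component of $V$ or is compactly contained in one. The pieces of $F$ are the components of the sets $F^{-n}(V)$, and $K(F)=\bigcap_nF^{-n}(V)$. The map is \emph{dynamically natural} if the following hold.
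\begin{itemize}
\item[(a)] No component of $U$ lies in $K(F)$.
\item[(b)] For each $\ell$, the set of points of $K(F)$ whose orbits avoid the critical pieces of depth $\ell$ has zero area.
\item[(c)] Each orbit in $K(F)$ infinitely often visits components of $U$ that are separated from $\partial V$ by annuli of modulus bounded below.
\end{itemize}

\begin{theorem}[{\cite{KvS}, \cite[Theorem~6.1]{CDKvS}}]\label{box_thm}
Let $F_i:U_i\to V_i$, $i=1,2$, be non-renormalizable, dynamically natural box mappings that are conjugate by a homeomorphism $\Phi$. Suppose that a quasiconformal homeomorphism $H$ of $\C$ maps $V_1$ onto $V_2$ and agrees with $\Phi$ on $\overline{V_1}\setminus U_1$. Then there is a quasiconformal conjugacy $V_1\to V_2$ between $F_1$ and $F_2$ that agrees with $H$ on $V_1\setminus U_1$.
\end{theorem}

The cited theorem assumes that $H$ is a conjugacy on $\partial U_1$, and that the maps are combinatorially equivalent with respect to $H$. Both conditions are provided by $\Phi$.

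\begin{proof}[Proof of Theorem~\ref{map_thm} (uniqueness, finitely renormalizable case)]
We construct box mappings to which Theorem~\ref{box_thm} applies.

\smallskip
\noindent\textbf{Step 1: A puzzle that avoids $M$.} Consider the points of $M$, the cycles given by Theorem~\ref{kvs_thm} for $f^2$, and the cycles on which critical orbits land. Let $g$ be an even iterate of $f$ that fixes all these points and all their rays. We use the puzzle of $g$ from Section~\ref{puzzle_subsec}. No critical orbit meets a corner.

The diameters of the pieces tend to zero uniformly with the depth. Otherwise some nest of closed pieces would intersect in a non-degenerate continuum. By Theorem~\ref{kvs_thm}, an iterate of it would contain a non-rotating fixed point $\beta$. This iterate would lie in every closed piece containing $\beta$, contrary to Lemma~\ref{shrink_lem}.

\smallskip
\noindent\textbf{Step 2: The box mappings.} Each critical orbit lies infinitely often outside a fixed neighborhood of the rotating fixed points. So there is $m_0$ such that it infinitely often visits pieces of depth $m_0$ whose closures miss $\Gamma_0$. Pulling back, each critical point $a$ of $g$ lies in a piece $D_a$ of depth $n_a+m_0$ whose closure misses $\Gamma_{n_a}$, with $n_a$ as large as we like.

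Let $\mathcal{C}$ be a minimal set of critical points that meets the closure of every critical orbit. By minimality, the orbit closure of a point of $\mathcal{C}$ contains no other point of $\mathcal{C}$. Put $D=\bigcup_{a\in\mathcal{C}}D_a$. For large $n_a$ we claim that
\begin{equation}\label{nice_eqn}
g^k(\partial D)\cap\overline D=\emptyset\quad\text{for all }k\geq1 .
\end{equation}
Suppose that $g^k(\partial D_a)$ meets $\overline{D_b}$. Then $n_a+m_0-k>n_b$. If $a=b$, this gives $k<m_0$, which is impossible because $D_a$ is small and $a$ is not periodic. If $a\neq b$, then $g^k(D_a)$ is a piece of depth greater than $n_b$ that touches $\overline{D_b}$. So $g^k(a)$ is close to $b$, which is again impossible.

Let $L=\bigcup_{k\geq0}g^{-k}(D)$. Its components are small pieces, and by \eqref{nice_eqn} they include the $D_a$, $a\in\mathcal{C}$. Every other component is mapped by $g$ onto a component of $L$. All critical points lie in $L$. Let $V$ be the union of the components that contain them. We may assume that each contains only one, and that $\overline V$ misses $Y$.

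Put $E=g^{-1}(L)$ and $U=E\cap V$. The map of first entry to $V$ at a positive time sends each component of $E$ properly onto a component of $V$, with at most one critical point. Let $F$ be its restriction to $U$. Distinct pullbacks of components of $D$ have disjoint boundaries, by \eqref{nice_eqn} and because no corner is critical. So $F:U\to V$ is a box mapping. It is non-renormalizable, since pieces shrink to points. By \eqref{conj_eqn}, the maps $F_i=\Psi_i\circ F\circ\Psi_i^{-1}$ are box mappings too.

\smallskip
\noindent\textbf{Step 3: The maps $F_i$ are dynamically natural.} Condition (a) holds because $K(F)\subset J$.

Let $X$ be the set in (b), and let $X_k$ be the union of the pieces of $F_i$ of depth $k$ that meet it. On each of these pieces the degree of $F_i^k$ is bounded in terms of $\ell$. By \eqref{conj_eqn}, the $\Psi_i$-images of the rotating fixed points are repelling periodic points of $S_i$. So the proof of \eqref{cone_eqn} applies in the plane of $S_i$. It shows that in each component of $\Psi_i(V)$ some set $T_\varepsilon$ misses $\Psi_i(J)$. Lemma~\ref{thick_lem} gives
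$$
c\area X\leq c\area X_k\leq\area\big(X_k\setminus\Psi_i(J)\big).
$$
The right side tends to zero, since $X_k$ decreases to a subset of $\Psi_i(J)$.

For (c), note that every orbit in $K(F)$ visits $D$ infinitely often. Choose Jordan domains $D_a^+\Supset D_a$ that miss $Y$, $\Gamma_0$ and all $g^k(\partial D)$, $k\geq1$. Let $W\subset D$ be a component of $U$, and let $g^k(W)=D_a$ be its first return to $D$. The corresponding pullback $W^+\supset W$ of $D_a^+$ misses $\partial D$, so it lies in $D$. Suppose that $g^j(W^+)$ contains a critical point, where $j\geq1$ and $k-j$ is large. Then $g^j(W^+)$ is small, so it lies in $V$, and $g^j(W)$ is a component of $V$. This happens at most once for each component of $V$. Hence $g^k:W^+\to D_a^+$ has bounded degree, and the annuli $\Psi_i(W^+\setminus\overline W)$ have moduli bounded below.

\smallskip
\noindent\textbf{Step 4: The map $H$.} We first find a quasiconformal map $H_0:\Psi_1(V)\to\Psi_2(V)$ with boundary values $\Phi$. At a rotating fixed point, take an iterate that fixes all the rays. In the plane of $S_i$, the quotient by this iterate of a local sector between consecutive rays is a compact annulus. The map $\Phi$ induces a homeomorphism between the two annuli, conformal near the boundary. Replace it by a diffeomorphism that agrees with it near the boundary and is homotopic to it relative to the boundary. The lifts form a quasiconformal germ that agrees with $\Phi$ near the rays.

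Pull these germs back to the corners of $V$. Together with $\Phi$ along the rest of $\Psi_1(\partial V)$, they define $H_0$ on a collar of the boundary. Extend it quasiconformally over the compact remainder, so that it agrees with $\Phi$ at the finitely many critical values of $F_1$.

By the Alexander trick, $H_0$ is isotopic to $\Phi$ relative to the boundary and any one of these values. So for each component $W$ of $E$, it lifts under the first entry maps to a map $\Psi_1(W)\to\Psi_2(W)$ with boundary values $\Phi$. Let $H$ be given by these lifts on $\Psi_1(E)$, and by $\Phi$ elsewhere. It is a homeomorphism, because the diameters of the components of $E$ tend to zero. It is uniformly quasiconformal on $\Psi_1(E)$. The same is true outside $\Psi_1(J)$, where the components are locally finite and have piecewise smooth boundaries.

Let $m$ exceed the depths of the components of $V$, and put $Z=M\cup(\Gamma_m\cap J)$. Let $X$ now be the set $J\setminus E$ without the critical points and the countably many iterated preimages of $Z$. The $g$-orbit of $x\in X$ lies infinitely often outside a fixed neighborhood of $Z$. Cover the rest of $J$ by finitely many closed deep pieces $\overline P$, each inside a disk $P^+$ that misses $Y\cup\Gamma_m$. Along the orbit of $g(x)$, the pullbacks of $P^+$ lie in pieces of depth at least $m$ that are not contained in $V$. These pieces miss $V$, so the pullbacks are univalent. Once they are small, the last pullback to $x$ is univalent as well.

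Thus $X$ is uniformly conical, and its conical neighborhoods are pieces not contained in $E$. The boundary of such a piece $O$ misses $E$, so $H(\Psi_1(O))=\Psi_2(O)$. By Lemma~\ref{conical_lem} and Theorem~\ref{qc_thm}, the map $H$ is quasiconformal, and $\Psi_1(J\setminus E)$ has zero area.

\smallskip
\noindent\textbf{Step 5: Conclusion.} Theorem~\ref{box_thm} gives a quasiconformal conjugacy $\Xi$ from $F_1$ to $F_2$ that equals $\Phi$ on $\Psi_1(V\setminus U)$. Its Beltrami coefficient is $F_1$-invariant. It vanishes almost everywhere on $\Psi_1(V\setminus U)$, and hence almost everywhere outside $K(F_1)$.

Suppose that it does not vanish almost everywhere on $K(F_1)$. The David homeomorphism $\Psi_1$ preserves null sets in both directions, and has an invertible derivative almost everywhere \cite{Dav}, \cite[Chapter~20]{AIM}. So $F$ has an invariant line field on $K(F)\subset J$. Pulling it back by the map of first landing in $V$ gives a $g$-invariant line field on $J$. This contradicts Theorem~\ref{kvs_thm}. Hence $\Xi$ is conformal.

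Each component of $D\setminus J$ contains an open set that misses $U$, next to the equipotential part of $\partial D$. By the identity theorem $\Xi=\Phi$ on $\Psi_1(D\setminus J)$, and by continuity on $\Psi_1(D)$. So $\Phi$ is conformal on $\Psi_1(D)$. Some iterate $f^k$ maps $D$ over $J$. By \eqref{conj_eqn}, $\Phi$ is conformal near $\Psi_1(x)$ for each $x\in J\setminus M$ that is not a critical value of $f^k$. Thus $\Phi$ is conformal outside a finite set, and it is a M\"obius map.
\end{proof}

\end{document}
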